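\documentclass[a4paper,10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Oo}{\mathcal O}

\begin{document}

\title{The braid group of the Klein reflection group is linear}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the braid group of the complex reflection group $G_{24}$ is linear. We construct a representation of dimension $9$ with two parameters, in which the braided reflections satisfy a cubic relation of Lawrence--Krammer type, and we show that it detects the infimum of the dual Garside structure. It follows that the braid group is residually finite and embeds as a Zariski-dense subgroup of $\GL_9$, and that the fundamental group of the complement of Klein's arrangement is residually torsion-free nilpotent. This settles two conjectures of Marin for $G_{24}$. No computer calculation is used.
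\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Bigelow \cite{Bi} and Krammer \cite{K2} proved that the classical braid groups are linear, by showing that the Lawrence--Krammer representation is faithful. Cohen and Wales \cite{CW} and Digne \cite{Di} extended this to all Artin groups of finite type. In the simply laced types these representations factor through BMW algebras, which deform Brauer algebras. One of the main reasons for seeking Brauer and BMW algebras for complex reflection groups is the hope of proving that their braid groups are linear too.

Marin \cite{Ma} constructed a generalized Krammer representation for the braid group of every complex reflection group generated by involutions. He conjectured that every irreducible complex braid group embeds as a Zariski-dense subgroup of some $\GL_N$, and that every pure complex braid group is residually torsion-free nilpotent \cite[Conjectures 2 and 3]{Ma}. Chen \cite{Ch} then defined a Brauer algebra for every complex reflection group, which has Marin's construction among its modules. Andreou \cite{An} recently proved that this algebra is generically semisimple and found its simple modules.

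These developments have left the question of linearity open. It is known for Coxeter groups, Shephard groups, groups of rank two and $G(de,e,n)$ with $d>1$. It is also known for $G_{31}$, whose braid group is a centralizer in the Artin group of type $E_8$ \cite{Be}. In all these cases the answer comes from Artin groups. There remain the groups $G(e,e,n)$ with $e,n\geq3$ and the five exceptional groups
\[G_{24},\quad G_{27},\quad G_{29},\quad G_{33},\quad G_{34}.\]
As far as we know, neither linearity nor residual finiteness has been proved for the braid group of any of these five; see \cite{Su} for a recent discussion of residual finiteness.

\subsection{Overview of the results}

We treat the first of them. The reflecting lines of $W=G_{24}$ form Klein's arrangement of $21$ lines in the projective plane. Let $B$ and $P$ be the braid group and the pure braid group of $W$. For $g\in B$, let $\inf(g)$ be the largest integer $k$ such that $\delta^{-k}g$ lies in the dual braid monoid, where $\delta$ is the Garside element.

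\begin{theorem}\label{th:main}
There is a representation $\rho:B\to\GL_9\big(\Q(t)[q^{\pm1}]\big)$ with the following properties.
\begin{enumerate}
\item Every braided reflection has eigenvalues $1,-q,q^2t^3$, with multiplicities $4,4,1$.
\item For every $g\in B$, the lowest power of $q$ occurring in $\rho(g)$ is $q^{2\inf(g)}$.
\item The representation $\rho$ is faithful.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
The group $B$ is linear over $\mathbb R$, residually finite and Hopfian, and $\rho(B)$ is Zariski-dense in $\GL_9$. The group $P$ is residually torsion-free nilpotent, hence bi-orderable.
\end{corollary}

The representation $\rho$ is not Marin's, which has dimension $21$. By \cite{An}, the generic simple modules of Chen's algebra for $G_{24}$ that do not come from $W$ all have dimension at least $21$, so a separate construction is needed. It is given in Section \ref{sec:rep}. At $q=0$ the generators become projections, and Section \ref{sec:pos} shows that their products along a Garside normal form do not vanish.

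Proving faithfulness by a positivity argument at $q=0$ in the dual monoid is Krammer's strategy for the four-strand braid group \cite{K1}. He conjectured the analogue of statement (2) for the classical braid groups, and Ito and Wiest \cite{IW} proved it topologically. Neaime \cite{Ne} found candidate faithful representations of Krammer type for $G(3,3,3)$ and $G(4,4,3)$. The construction and the positivity argument below are the new ingredients. We do not prove Marin's conjectures for any other group, and we do not decide whether his own representation of $B$ is faithful.

\section{Preliminaries}

\subsection{The dual braid monoid}

Let $W$ be an irreducible well-generated reflection group with highest degree $h$, and let $c$ be an $e^{2\pi i/h}$-regular element. Let $[1,c]$ be the set of products of subwords of the shortest factorizations of $c$ into reflections. The \emph{dual braid monoid} $B^+$ has a generator for each reflection in $[1,c]$. Its relations identify any two shortest factorizations of the same element of $[1,c]$.

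\begin{theorem}[Bessis {\cite[\S8]{Be}}]\label{th:bessis}
The monoid $B^+$ is a Garside monoid. Its simple elements are the lifts of the elements of $[1,c]$, and its Garside element $\delta$ lifts $c$. Its group of fractions is the braid group of $W$, and its generators are braided reflections.
\end{theorem}

From now on $W=G_{24}=\{\pm1\}\times\GL_3(\mathbb F_2)$. We view $\GL_3(\mathbb F_2)$ as the group of permutations of $\Z/7$ preserving the lines $\{k,k+1,k+3\}$, and we compose from right to left. The reflections are the negatives of the $21$ involutions. The outer automorphism exchanges the two classes of elements of order $14$, so we may take $c$ to be minus the permutation $i\mapsto i-1$. For $k\in\Z/7$ put
\[a_k=-(k+4,\,k+5)(k+2,\,k+6),\qquad b_k=-(k+2,\,k+4)(k+5,\,k+6).\]
The other seven reflections are the $-(k+2,k+5)(k+4,k+6)$. The product of $c$ with one of these has order $7$, and so is not a product of two reflections. On the other hand,
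\[c=b_4\,a_3\,a_0=b_2\,a_5\,b_0 .\]
So the reflections in $[1,c]$ are the $a_k$ and the $b_k$. We call them \emph{atoms}, and write $\sigma_u\in B^+$ for the generator attached to an atom $u$. We write $u[j]$ for $u$ with its index increased by $j$, so that $cuc^{-1}=u[-1]$.

The elements $ca_k$ have order $3$ and the elements $cb_k$ have order $4$. They are inverted by exactly three, respectively four, reflections. Thus the factorizations of $cu$ into two reflections are the products $p_{i+1}p_i$, where $(p_i)_{i\in\Z/m}$ is the cyclically ordered set
\begin{equation}\label{eq:planes}
\partial a_k=(a_{k+3},b_{k+4},b_{k+1}),\qquad \partial b_k=(a_{k+5},b_{k+2},b_{k+4},a_{k+2}).
\end{equation}
We call the $14$ sets $\partial u$ \emph{planes}, and say that $p_{i+1}$ \emph{follows} $p_i$. Note that $p_{i+1}=p_ip_{i-1}p_i$. The simple elements other than $1$ and $\delta$ are the $\sigma_u$ and the elements $\delta_{\partial u}=\sigma_{p_{i+1}}\sigma_{p_i}$.

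\subsection{Planes and crossings}

Two atoms are \emph{coplanar} if they lie in a common plane; this includes the case where they are equal. Otherwise they \emph{cross}.

\begin{lemma}\label{lem:comb}
\leavevmode
\begin{enumerate}
\item Two distinct atoms lie in at most one plane. The crossing pairs are $\{a_k,a_{k+1}\}$, $\{a_k,a_{k+2}\}$, $\{b_k,b_{k+1}\}$ and $\{a_k,b_{k+3}\}$. In particular $u$ crosses $u[1]$.
\item We have $v\in\partial u$ if and only if $v$ follows $u$ in some plane, if and only if $u\in\partial(v[1])$.
\item For $w\neq s$, the planes $\partial w$ and $\partial s$ have one common atom if $w,s$ are coplanar, and none otherwise.
\item The atom $u$ crosses some atom of $\partial s$, unless $s=u$, $s=u[1]$ or $u\in\partial s$.
\item Suppose that $s$ crosses $u$. Then every atom of $\partial s$ crosses some atom of $\partial u$. Given two consecutive atoms of $\partial s$, at most one atom of $\partial u$ is coplanar with both.
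\end{enumerate}
\end{lemma}

\begin{proof}
By translation we may take $u=a_0$ or $u=b_0$. Statements (1), (2) and (4) are read off from \eqref{eq:planes}. Statement (3) holds because $r\in\partial w\cap\partial s$ means $w,s\in\partial(r[1])$. For (5), number the atoms of $\partial u$ from $0$ in the order \eqref{eq:planes}. The following table lists, for the successive atoms of $\partial s$, the numbers of the atoms of $\partial u$ that they cross.
\[
\begin{array}{c|c|l}
u&s&\\ \hline
a_0&a_1&\{0\},\{1\},\{2\}\\
a_0&a_2&\{0,2\},\{0\},\{1\}\\
a_0&a_5&\{0,1\},\{2\},\{0\}\\
a_0&a_6&\{0\},\{1\},\{2\}
\end{array}
\qquad
\begin{array}{c|c|l}
u&s&\\ \hline
a_0&b_3&\{0,1\},\{1\},\{2\},\{0,2\}\\
b_0&a_4&\{0,3\},\{0,1\},\{2,3\}\\
b_0&b_1&\{0,1\},\{1,2\},\{2,3\},\{0,3\}\\
b_0&b_6&\{0,3\},\{0,1\},\{1,2\},\{2,3\}
\end{array}
\]
No set is empty, and the union of two cyclically consecutive sets omits at most one number.
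\end{proof}

\subsection{Orders of magnitude}

Let $K=\Q(t)$, and let $\Oo\subset K$ be the ring of functions regular at $t=0$. We order $K$ by the sign of a function at small positive $t$. For $y\geq0$, both $x\lesssim y$ and $x=O(y)$ mean that $|x|\leq Cy$ for some rational number $C$. We write $x\gtrsim y$ if $x\geq\varepsilon y$ for some rational $\varepsilon>0$, and $x\asymp y$ if both relations hold. We put $[x]_-=\max(-x,0)$. Since the valuation is discrete, $0\leq x\lesssim y$ implies that either $x\asymp y$ or $x\lesssim ty$. Throughout, $\tau=1+t$.

\section{The representation}\label{sec:rep}

\subsection{A bilinear form}

\begin{definition}
Let $F$ be the $K$-vector space generated by elements $x_v$, one for each atom $v$, subject to the relations $x_{p_0}+x_{p_2}=x_{p_1}+x_{p_3}$ for the planes with four atoms. Explicitly, these are
\[x_{a_k}+x_{b_k}=x_{a_{k+3}}+x_{b_{k+2}}\qquad(k\in\Z/7).\]
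Define $\Theta(w,v)$ by $\Theta(w[1],v[1])=\Theta(w,v)$ and the table
\[
\begin{array}{c|ccccccc}
k&0&1&2&3&4&5&6\\ \hline
\Theta(a_0,a_k)&1&\tau^2&t\tau&0&\tau&\tau^2&t^2\\
\Theta(a_0,b_k)&t&0&\tau&t\tau&0&t&t\\
\Theta(b_0,a_k)&t&t&0&\tau&t\tau&0&t\\
\Theta(b_0,b_k)&1&t\tau&0&t&0&\tau&t^2
\end{array}
\]
Write $\Theta=\Theta_0+t\Theta_1+t^2\Lambda$ with integer-valued $\Theta_0,\Theta_1,\Lambda$.
\end{definition}

On a plane $(p_i)$ with $m\in\{3,4\}$ atoms we define the \emph{edge functions} $E_i$ and the functions $L_i$ by
\[E_i(p_j)=\begin{cases}0&\text{if }j\in\{i,i+1\},\\1&\text{otherwise,}\end{cases}\qquad L_i=E_i+tE_{i-1}.\]
So $L_i$ takes the values $1,0,t$ at $p_{i-1},p_i,p_{i+1}$, and the value $\tau$ at $p_{i+2}$ if $m=4$. The $L_i$ span a space of dimension $3$, also after putting $t=0$ or $t=1$.

\begin{lemma}\label{lem:theta}
\leavevmode
\begin{enumerate}
\item $\Lambda(w,v)$ is $1$ if $w,v$ cross and $0$ otherwise, and $\Theta_0(w,v)=\Lambda(w[-1],v)$.
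\item $\Theta(w,v)=0$ if $v\in\partial w$, and $\Theta(w,w[-1])=t^2$. Every other value is $1+O(t)$ or $t+O(t^2)$.
\item Let $w\neq s$ be coplanar, with $\partial s=(p_j)$ and $\partial w\cap\partial s=\{p_i\}$. Then $\Theta(w,\cdot)=gL_i$ on $\partial s$, where $g=t$ if $s\in\partial w$, $g=1$ if $w\in\partial s$, and $g=\tau$ otherwise.
\item The space $F$ has dimension $8$, and $\Theta$ defines a bilinear form on it. This form is nondegenerate at $t=0$ and at $t=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements (1)--(3) are read off from the table. In (3), number the planes as in \eqref{eq:planes}. For $s=a_0$, the atoms $w=b_1,a_3,b_4$ give $L_0,L_1,L_2$, the atoms $b_5,b_2,a_4$ give $tL_0,tL_1,tL_2$, and $b_0,b_6$ give $\tau L_1,\tau L_2$. For $s=b_0$, the atoms $a_2,a_5,b_2,b_4$ give $L_0,\dots,L_3$, the atoms $b_3,b_5,a_3,a_6$ give $tL_0,\dots,tL_3$, and $a_1,a_0$ give $\tau L_1,\tau L_2$.

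Denote the rows of the table by $R_1,\dots,R_4$. For $(i,j)=(1,2),(3,4)$ we have $R_i(k)+R_j(k)=R_i(k+3)+R_j(k+2)$. For $(i,j)=(1,3),(2,4)$ we have $R_i(k)+R_j(k)=R_i(k-3)+R_j(k-2)$. So $\Theta$ respects the relations of $F$ in both variables.

After adjoining the seventh roots of unity, $F$ splits under translation into two parts. The first is the plane spanned by $\sum x_{a_k}$ and $\sum x_{b_k}$. The second is the sum of the six lines spanned by the vectors $\sum\zeta^kx_{b_k}$, with $\zeta^7=1\neq\zeta$. On the first part the Gram matrix is $7\left(\begin{smallmatrix}4&1\\1&2\end{smallmatrix}\right)$ at $t=0$ and $7\left(\begin{smallmatrix}14&7\\7&7\end{smallmatrix}\right)$ at $t=1$. The lines for $\zeta^{-1}$ and $\zeta$ are paired by $7\sum R_4(k)\zeta^k$. At $t=0$ and $t=1$ this is nonzero, because the rational numbers $R_4(k)$ are not all equal.
\end{proof}

We write $\ell_w=\Theta(x_w,\cdot)$, and we regard $\Theta_0(w,\cdot)$, $\Theta_1(w,\cdot)$ and $\Lambda(w,\cdot)$ as linear forms on $F$. Let $G$ be the linear form with $G(x_v)=1$ for all $v$. By Lemma \ref{lem:theta}(3), the span $F_{\partial s}$ of the $x_p$, $p\in\partial s$, has dimension $3$, and the $E_i$ and $L_i$ are linear forms on it. When the plane is understood we write $x_i$ for $x_{p_i}$, and we put
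\begin{equation}\label{eq:Y}
Y_i=tx_i+(t^{-1}+m-3)x_{i+1}-x_{i+2}=(t+m-3)x_i+t^{-1}x_{i+1}-x_{i-1}.
\end{equation}
A direct evaluation gives
\begin{equation}\label{eq:Yval}
L_i(Y_i)=L_{i+1}(Y_i)=0,\qquad tL_{i-1}(Y_i)=1+(m-3)(t+t^2)+t^3=t\tau\,G(Y_i).
\end{equation}

We record a consequence of Lemma \ref{lem:theta}(3). If $\partial s=(p_i)$ and $u=p_0$, then on $F_{\partial s}$
\begin{equation}\label{eq:through}
\ell_u=L_1,\qquad \ell_{u[1]}=tL_{-1},\qquad \ell_w\in K L_0\quad\text{for }w\in\partial(u[1]).
\end{equation}
In this situation $s$ is coplanar with $u$, with $u[1]$ and with every $w\in\partial(u[1])$.

\subsection{The ninth dimension}

For an atom $s$, define $h_s\in F$ by $\ell_w(h_s)=\Lambda(w,s)$ for all $w$, and put $f_s=G(h_s)$. By Lemma \ref{lem:theta}, the coordinates of $h_s$ lie in $\Oo$ and $h_s\equiv x_{s[-1]}$ modulo $t$. In particular $f_s\equiv1$.

\begin{lemma}\label{lem:kappa}
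Let $u$ be an atom. Let $C\subset F$ be the common kernel of $\ell_u$ and of the $\ell_w$ with $w\in\partial(u[1])$, and put $\varphi=G-\ell_{u[1]}/(t\tau)$. There is $\kappa_u\in t\Oo$ such that $\Lambda(u,\cdot)=\kappa_u\varphi$ on $C$. Moreover, $\Lambda(u,h_s)=\kappa_uf_s$ whenever $u\in\partial s$.
\end{lemma}

\begin{proof}
The forms $\ell_w$ span a space of dimension $3$ and vanish at $x_u$, while $\ell_u(x_u)=1$. Hence $\dim C=4$.

Let $\partial s=(p_i)$ be a plane with $p_0=u$. By \eqref{eq:Yval} and \eqref{eq:through}, the vector $Y_0$ lies in $C$ and $\varphi(Y_0)=0$. Also $\Lambda(u,Y_0)=0$. We have $tY_0\equiv x_{p_1}$ modulo $t$, and $p_1$ runs through $\partial u$ as the plane varies. So these vectors $Y_0$ span a subspace of $C$ of dimension at least $3$.

The coplanarities noted after \eqref{eq:through} give $h_s\in C$ and $\varphi(h_s)=f_s\neq0$. Therefore $\Lambda(u,\cdot)$ is a multiple $\kappa_u\varphi$ of $\varphi$ on $C$. Finally, modulo $t$,
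\[\kappa_u\equiv\Lambda(u,h_s)\equiv\Lambda(u,s[-1])=\Theta_0(s,u)=0.\qedhere\]
\end{proof}

\begin{definition}
Let $M=F\oplus Ke$, a space of dimension $9$. Extend $\ell_w$ to $M$ by $\ell_w(e)=0$. Let $m_u$ be the linear form on $M$ that equals $\Lambda(u,\cdot)$ on $F$ and has $m_u(e)=-\kappa_u$. Put
\[n_s=h_s+f_se,\qquad J_s=F_{\partial s}\oplus Kn_s .\]
Extend the forms $E_i$ and $L_i$ of $\partial s$ to $J_s$ by zero on $n_s$. Let $S$ be the automorphism of $M$ with $Sx_v=x_{v[-1]}$ and $Se=e$, so that $Sn_s=n_{s[-1]}$.
\end{definition}

Since $\ell_w(n_s)=\Lambda(w,s)$, the identities of Lemma \ref{lem:theta}(3) and \eqref{eq:through} hold on all of $J_s$, and $\ell_s$ vanishes on $J_s$.

\begin{lemma}\label{lem:m}
The form $m_u$ vanishes on $J_s$ if $u\in\partial s$. For all $s$ we have $m_u(n_s)\equiv\Lambda(u,s[-1])$ modulo $t$; in particular $m_u(n_u)\equiv1$. Finally,
\[m_u(n_u)=-\frac{\kappa_u}{t\tau},\qquad m_u(n_{u[1]})=t\,m_u(n_u).\]
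\end{lemma}

\begin{proof}
We have $m_u(n_s)=\Lambda(u,h_s)-\kappa_uf_s$, so the first two statements follow from Lemma \ref{lem:kappa}. Both $h_u$ and $h_{u[1]}-x_u$ lie in $C$. The values of $\varphi$ on them are $f_u-1/(t\tau)$ and $f_{u[1]}-1/\tau$. Since $\Lambda(u,x_u)=0$, we obtain $m_u(n_u)=-\kappa_u/(t\tau)$ and $m_u(n_{u[1]})=-\kappa_u/\tau$.
\end{proof}

Let $\partial u=(p_j)$ and put $w_j=p_{j+1}[1]$. These are the atoms of $\partial(u[1])$. The plane $\partial w_j$ contains $u$ and $p_j$, so $\ell_{w_j}=tL_j$ on $J_u$. Let $N_u\subset M$ be the common kernel of $m_u$ and the $\ell_{w_j}$. Since $m_u$ vanishes on $F_{\partial u}$ and $m_u(n_u)\neq0$, we have $M=J_u\oplus N_u$.

\begin{definition}
Let $\Pi_u$ be the projection onto $J_u$ along $N_u$. Thus
\begin{equation}\label{eq:Pi}
L_j(\Pi_uz)=t^{-1}\ell_{w_j}(z),\qquad\text{and the coefficient of $n_u$ in $\Pi_uz$ is } m_u(z)/m_u(n_u).
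\end{equation}
\end{definition}

\begin{lemma}\label{lem:Pi}
\leavevmode
\begin{enumerate}
\item If $\partial s=(p_i)$ and $u=p_0$, then $\Pi_uz=t^{-1}L_0(z)\,x_{p_1}$ for $z\in J_s$.
\item If $\partial u=(p_i)$, then $\Pi_u$ maps $J_{u[1]}$ isomorphically onto $J_u$, by
\[x_{p_i[1]}\mapsto t^{-1}x_{p_{i-2}},\qquad n_{u[1]}\mapsto t\,n_u .\]
Moreover $u\,p_i[1]\,u=p_{i-2}$ in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The kernel of $L_0$ in $J_s$ lies in $N_u$, by \eqref{eq:through} and Lemma \ref{lem:m}. The vector $x_{p_1}$ lies in $J_u$, and $L_0(x_{p_1})=t$.

(2) We have $c=u\cdot(c\,u[1])$. Conjugation by $c\,u[1]$ sends $p_i[1]$ to $p_{i+2}[1]$, and conjugation by $c$ sends $p_i[1]$ to $p_i$. Hence $u\,p_i[1]\,u=p_{i-2}$. So $p_i[1],u,p_{i-2}$ are consecutive in a plane, and (1) gives the first formula. The second follows from \eqref{eq:Pi} and Lemma \ref{lem:m}, since $\ell_{w_j}(n_{u[1]})=\Lambda(w_j,u[1])=0$.
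\end{proof}

\subsection{The action of the braid group}

The vector $x_u$ lies in $N_u$. Put $C_u=N_u\cap\ker\ell_u$. By Lemma \ref{lem:Pi}(2),
\begin{equation}\label{eq:decomp}
M=J_{u[1]}\oplus C_u\oplus Kx_u ,
\end{equation}
and the summands have dimensions $4,4,1$.

\begin{definition}\label{def:T}
Let $T_u$ be the $K[q]$-linear endomorphism of $M[q]=M\otimes_KK[q]$ given by
\[T_uz=\Pi_uz\quad(z\in J_{u[1]}),\qquad T_uz=-qz+q^2t\,\ell_{u[1]}(z)\,x_u\quad(z\in C_u),\qquad T_ux_u=q^2t^3x_u .\]
\end{definition}

The operator $T_u$ preserves $N_u$ and acts trivially on $M/N_u$. So its eigenvalues are $1,-q,q^2t^3$ with multiplicities $4,4,1$, and $\det T_u=q^6t^3$. At $q=0$ it specializes to $\Pi_u$.

\begin{lemma}\label{lem:dihedral}
Let $\partial s=(p_i)$. Each $T_{p_i}$ preserves $J_s[q]$, and acts on it by
\begin{equation}\label{eq:local}
x_{i-1}\mapsto t^{-1}x_{i+1},\quad x_i\mapsto q^2t^3x_i,\quad x_{i+1}\mapsto x_{i+1}-qtY_i+\gamma x_i,\quad n_s\mapsto-qn_s,
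\end{equation}
where $\gamma=q^2t^2(1+(m-3)t)$. For every $i$, the product $T_{p_{i+1}}T_{p_i}$ acts on $J_s[q]$ as the operator
\[R:\quad x_j\mapsto q^2t^2x_{j+2},\qquad n_s\mapsto q^2n_s .\]
\end{lemma}

\begin{proof}
Take $i=0$ and $u=p_0$. The vector $x_{-1}$ lies in $J_{u[1]}$, so Lemma \ref{lem:Pi}(1) gives its image. The vectors $Y_0$ and $n_s$ lie in $C_u$. We have $\ell_{u[1]}(n_s)=0$, and $\ell_{u[1]}(Y_0)$ is given by \eqref{eq:Yval} and \eqref{eq:through}. Solving the second expression in \eqref{eq:Y} for $x_1$ gives the third formula of \eqref{eq:local}.

It is immediate from \eqref{eq:local} that $T_{p_1}T_{p_0}$ agrees with $R$ on $x_{-1}$, $x_0$ and $n_s$. The first expression in \eqref{eq:Y} gives $T_{p_1}Y_0=qtY_1$, and therefore
\[T_{p_1}T_{p_0}x_1=q^2t^2\big(tx_1-Y_1+(t^{-1}+m-3)x_2\big)=q^2t^2x_3 .\qedhere\]
\end{proof}

\begin{proposition}\label{prop:rep}
If $c=u_3u_2u_1$ is a factorization into atoms, then $T_{u_3}T_{u_2}T_{u_1}=q^2t\,S$. Consequently $\sigma_u\mapsto T_u$ defines a representation $\rho$ of $B$ on $M\otimes K[q^{\pm1}]$, with $\rho(\delta)=q^2tS$.
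\end{proposition}

\begin{proof}
By Lemmas \ref{lem:Pi}(2) and \ref{lem:dihedral}, for every atom $u$,
\[\Pi_uR=R\,\Pi_u=q^2tS\quad\text{on }J_{u[1]}.\]
We verify the identity on the three spaces $J_{u_j[1]}$.

On $J_{u_3[1]}$, the product $T_{u_2}T_{u_1}$ acts as $R$, and then $T_{u_3}$ acts as $\Pi_{u_3}$.

On $J_{u_1[1]}$, the operator $T_{u_1}$ acts as $\Pi_{u_1}$, and then $T_{u_3}T_{u_2}$ acts on $J_{u_1}$ as $R$.

For $J_{u_2[1]}$, write $c=u_2vu_1$ with $v=u_2u_3u_2$. Then $v$ follows $u_1$ in $\partial(u_2[1])$. By Lemma \ref{lem:Pi}(2) and \eqref{eq:local}, we have $T_{u_3}\Pi_{u_2}=\Pi_{u_2}T_v$ on $J_{u_2[1]}$. So the product acts there as $\Pi_{u_2}T_vT_{u_1}=\Pi_{u_2}R$.

It remains to see that these three spaces span $M$. As $M=J_{u_1[1]}\oplus N_{u_1}$, it is enough to find five independent vectors of $N_{u_1}$ in the other two. Both $\partial(u_2[1])$ and $\partial(u_3[1])$ contain $u_1$; number them so that $p_0=u_1$. Take $x_{u_1},Y_0,n_{u_2[1]}$ in $J_{u_2[1]}$, and $Y_0,n_{u_3[1]}$ in $J_{u_3[1]}$. The map $\Pi_{u_2}$ is injective on $J_{u_2[1]}$. It kills the last two vectors by Lemma \ref{lem:Pi}(1), because $u_2$ follows $u_1$ in $\partial(u_3[1])$. So the five vectors are independent.

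The $T_u$ are invertible over $K[q^{\pm1}]$. Cancelling $T_{u_1}$ gives the remaining relations of $B^+$, and Theorem \ref{th:bessis} applies.
\end{proof}

\section{Positivity}\label{sec:pos}

\subsection{Tame vectors}

We write $z\in J_s$ as $z=y+\nu(z)n_s$ with $y\in F_{\partial s}$, and put $\|z\|=\sum_i|E_i(z)|$. The cone defined in $F_{\partial s}$ by the inequalities $E_i\geq0$ is generated by the $x_i$. The projections $\Pi_u$ do not respect these cones, and the next definition bounds the failure.

\begin{definition}
A nonzero vector $z\in J_s$ is \emph{tame} if, for every $i$,
\begin{itemize}
\item[(T1)] $L_i(z)\geq0$, $|E_i(z)|\lesssim L_i(z)$ and $|\nu(z)|\lesssim L_i(z)$;
\item[(T2)] $[E_i(z)]_-\lesssim tL_{i+1}(z)+t^2\|z\|$;
\item[(T3)] $[\nu(z)]_-\lesssim t^2\|z\|$.
\end{itemize}
\end{definition}

The vectors $x_p$, $p\in\partial s$, are tame, and positive multiples of tame vectors are tame. Since $L_i=E_i+tE_{i-1}$, condition (T1) implies
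\begin{equation}\label{eq:easy}
t|E_{i-1}(z)|\lesssim L_i(z)\lesssim\|z\|,\qquad [E_i(z)]_-\leq t|E_{i-1}(z)| .
\end{equation}
So a tame vector has $\|z\|>0$. If $\|z\|=1$, the reduction $\bar y$ of $y$ modulo $t$ is a nonzero nonnegative combination of the $x_i$, and the reduction $\bar\nu$ of $\nu(z)$ is nonnegative.

A linear form on $F_{\partial s}$ whose values at the $x_i$ lie in $\{0,1\}$ is a sum of distinct edge functions. For $m=3$ this is clear, and for $m=4$ such a form is $0$, some $E_i$, or $E_0+E_2$. This applies to $\Theta_0(w,\cdot)$ and to $\Lambda(w,\cdot)$.

\begin{lemma}\label{lem:positive}
If $z\in J_s$ is tame and $w$ crosses $s$, then $\ell_w(z)\gtrsim t\|z\|+|\nu(z)|$. In particular $\ell_w(z)>0$.
\end{lemma}

\begin{proof}
Let $\|z\|=1$. We have $\ell_w(z)=\ell_w(y)+\nu(z)$, so by (T3) it suffices to prove $\ell_w(y)\gtrsim t$. This is clear if $\Theta_0(w,\bar y)>0$.

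Otherwise $\bar y$ is a nonnegative combination of vectors $x_k$ with $\Theta_0(w,x_k)=0$. By Lemma \ref{lem:comb}, $\partial s$ contains neither $w[-1]$ nor an atom of $\partial w$. So $\Theta_1(w,x_k)=1$ for these $k$, by Lemma \ref{lem:theta}(2). Write $\Theta_0(w,\cdot)=\sum_{i\in I}E_i$ and put $D=\sum_{i\in I}E_{i-1}$. Then
\[\ell_w(y)=\sum_{i\in I}L_i(y)+t\big(G(\bar y)-D(\bar y)\big)+O(t^2).\]
If $E_i(x_k)=0$, then $E_{i-1}(x_k)$ is nonzero only for $k=i+1$. Hence $0\leq D(\bar y)\leq G(\bar y)$. By \eqref{eq:easy}, $\sum_{i\in I}L_i(y)\gtrsim tD(\bar y)$. It follows that $\ell_w(y)\gtrsim tG(\bar y)$, and $G(\bar y)>0$.
\end{proof}

\subsection{Projections of tame vectors}

Fix an atom $u$, and write $\partial u=(p'_j)$ and $w_j=p'_{j+1}[1]$. Let $E'_j,L'_j,\nu'$ be the linear forms on $M$ obtained by composing $\Pi_u$ with the forms $E_j,L_j,\nu$ of $J_u$. Thus $L'_j=t^{-1}\ell_{w_j}$.

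\begin{lemma}\label{lem:entries}
For all atoms $v,s$ and all $j$,
\begin{gather*}
-O(t)\leq E'_j(x_v)\leq t^{-1}+O(1),\qquad E'_j(n_s)=t^{-1}\Lambda(w_j,s)+O(1),\\
\nu'(x_v)=\Lambda(u,v)/m_u(n_u),\qquad -O(t)\leq\nu'(n_s)\leq O(1).
\end{gather*}
\end{lemma}

\begin{proof}
The $E'_j$ are $\Oo$-linear combinations of the $L'_j$, so their values on $x_v$ and $n_s$ are $O(t^{-1})$. Hence $E'_j=L'_j-tL'_{j-1}+t^2E'_{j-2}$ gives the formula for $E'_j(n_s)$, and also
\[E'_j(x_v)=t^{-1}\Theta(w_j,v)-\Theta(w_{j-1},v)+O(t).\]
All values of $\Theta$ are at most $1+O(t)$. This gives the upper bound, and also the lower bound when $\Theta(w_j,v)$ is $1+O(t)$ or $t+O(t^2)$. In the remaining cases $v\in\partial w_j$ or $v=p'_{j+1}$, so $v$ is coplanar with $u$. Then $\Pi_ux_v$ is a nonnegative multiple of some $x_{p'_k}$, by Lemma \ref{lem:Pi}(1), and $E'_j(x_v)\geq0$. The statements on $\nu'$ follow from \eqref{eq:Pi} and Lemma \ref{lem:m}.
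\end{proof}

\begin{proposition}\label{prop:tame}
Let $u\neq s$ and $u\notin\partial s$. If $z\in J_s$ is tame, then $\Pi_uz\in J_u$ is tame.
\end{proposition}

\begin{proof}
Write $\partial s=(p_i)$ and normalize $\|z\|=1$. In inequalities, a linear form written without an argument is evaluated at $z$. Put $N=\|\Pi_uz\|$, so that $N\lesssim t^{-1}$. Note that $w_j\neq s$, since $u\in\partial w_j$.

\smallskip
\emph{Step 1: the two cases.} Suppose first that $s$ crosses $u$. Modulo $t$,
\begin{equation}\label{eq:lead}
tL'_j\equiv\Lambda(p'_{j+1},\bar y)+\Lambda(w_j,s)\bar\nu ,
\end{equation}
and both terms are nonnegative. By Lemma \ref{lem:comb}(5), the first is positive for some $j$. For each $j$, either $w_j$ crosses $s$ and Lemma \ref{lem:positive} applies, or $\ell_{w_j}=gL_i$ on $J_s$. In the latter case $g\neq t$, since otherwise $s,u\in\partial w_j$. Hence
\begin{equation}\label{eq:cross}
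N\asymp t^{-1},\qquad L'_j\gtrsim t^{-1}|\nu|\quad\text{for all }j .
\end{equation}

Suppose now that $s$ and $u$ lie in a plane $\partial w$, and let $r=w[-1]$. Let $p_0$ and $p'_0$ be the atoms that follow $s$ and $u$ in $\partial w$. By Lemma \ref{lem:comb}(2), $p_1=p'_1=r$, and so $w_0=w$. The atom $p_0$ is neither $u$ nor $p'_0$, so Lemma \ref{lem:Pi}(1) gives
\[\Pi_ux_{p_0}=\lambda x_{p'_0}\quad\text{with }\lambda\asymp t^{-1},\qquad \Pi_ux_{p_1}=x_{p'_1}.\]
The form $\Lambda(u,\cdot)$ vanishes at $p_0$ and $p_1$. It does not vanish on all of $\partial s$, by Lemma \ref{lem:comb}(4), so it equals $E_0$ on $F_{\partial s}$.

If $w_j$ is coplanar with $s$, then $\partial w_j$ contains $u$ and an atom of $\partial s$. That atom is $p_0$ or $p_1$, which forces $j\in\{0,1\}$. So the other $w_j$ cross $s$. Lemmas \ref{lem:theta}(3) and \ref{lem:positive} now give
\begin{equation}\label{eq:coplanar}
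L'_0=L_0,\qquad L'_1=\lambda L_1,\qquad L'_j\gtrsim1\quad(j\neq0,1),\qquad N\gtrsim1 .
\end{equation}
In both cases $\Pi_uz\neq0$.

\smallskip
\emph{Step 2: condition \textup{(T1)}.} If $w_j$ crosses $s$, then $L'_j\gtrsim1$, while $\nu'$ and $tE'_{j-1}=L'_j-E'_j$ are $O(1)$. This gives (T1) for the index $j$.

Otherwise $L'_j=t^{-1}gL_i\geq0$, where $p_i\in\partial w_j$, and $\Pi_ux_{p_i}$ is a multiple of $x_{p'_j}$. So the forms $tE'_{j-1}$ and $\nu'$ vanish at $x_{p_i}$. On $J_s$ they are therefore $\Oo$-linear combinations of $E_i,E_{i-1},\nu$. By (T1) and \eqref{eq:easy}, their values are $O(t^{-1}L_i)$. This suffices if $g\in\{1,\tau\}$.

If $g=t$, we are in the coplanar case with $i=j=0$. The forms $E'_0=L_0-tE'_{-1}$ and $\nu'$ then vanish at $x_{p_0}$ and $x_{p_1}$. On $J_s$ they are $\Oo$-linear combinations of $E_0$ and $\nu$, so their values are $O(L_0)=O(L'_0)$.

\smallskip
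\emph{Step 3: condition \textup{(T3)}.} By Lemma \ref{lem:entries},
\[[\nu']_-\lesssim[\Lambda(u,y)]_-+[\nu]_-+t|\nu| .\]
In the crossing case this is $O(t)=O(t^2N)$, by \eqref{eq:easy}. In the coplanar case $\Lambda(u,y)=E_0$. So (T1)--(T3) bound it by $O(tL_1+t^2)$, which is $O(t^2N)$ by \eqref{eq:coplanar}.

\smallskip
\emph{Step 4: condition \textup{(T2)}.} Suppose that it fails at the index $j$. By Step 2 and \eqref{eq:easy}, $[E'_j]_-\lesssim tN$. So the failure means that
\begin{equation}\label{eq:fail}
[E'_j]_-\asymp tN,\qquad L'_{j+1}\lesssim tN .
\end{equation}
It follows that $L'_j=E'_j+tE'_{j-1}\lesssim tN$ as well. We derive a contradiction in each case.

\emph{The crossing case.} Here $tN\asymp1$, and \eqref{eq:cross} gives $\nu=O(t)$. Together with (T3) and Lemma \ref{lem:entries}, this shows that $\nu E'_j(n_s)\geq-O(t)$.

Suppose that $E_i\geq-O(t^2)$ for all $i$. Then $y$ is a nonnegative combination of the $x_i$ up to an error $O(t^2)$. So $E'_j(y)\geq-O(t)$ by Lemma \ref{lem:entries}, which contradicts \eqref{eq:fail}.

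Hence $[E_i]_-\asymp t$ for some $i$. Then $E_{i-1}\asymp1$ because $L_i\geq0$, and $E_{i+1}\asymp1$ by (T2). So $\bar y$ is a combination of $x_i$ and $x_{i+1}$ with both coefficients positive. Since $L'_j$ and $L'_{j+1}$ are $O(1)$, formula \eqref{eq:lead} shows that $p'_{j+1}$ and $p'_{j+2}$ are both coplanar with $p_i$ and $p_{i+1}$. This contradicts Lemma \ref{lem:comb}(5).

\emph{The coplanar case, $j\neq0,-1$.} Both $E'_j$ and $E'_{j+1}$ are $O(tN)$. So the reduction of $N^{-1}\Pi_uz$ modulo $t$ has its $F_{\partial u}$-component equal to a positive multiple of $x_{p'_{j+1}}$. As $j+1\neq0,1$, we get $E'_0\asymp N$. But \eqref{eq:coplanar} gives
\[E'_0\lesssim L'_0=L_0\lesssim1\lesssim L'_{j+1}\lesssim tN,\]
a contradiction.

\emph{The coplanar case, $j=0$.} By Step 2, $E'_0=kE_0+k'\nu$ on $J_s$ with $k,k'\in\Oo$, and $k=E'_0(x_{p_2})\geq-O(t)$. Therefore
\[[E'_0]_-\lesssim[E_0]_-+t|E_0|+|\nu|\lesssim L_1+t^2\lesssim tL'_1+t^2N\lesssim t^2N,\]
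which contradicts \eqref{eq:fail}.

\emph{The coplanar case, $j=-1$.} Evaluating at $x_{p_{-1}},x_{p_0},x_{p_1}$ and $n_s$ shows that on $J_s$
\[E'_{-1}=E_{-1}+kE_0+k'\nu,\qquad k=E'_{-1}(x_{p_{-1}}),\qquad k'=t^{-1}+O(1).\]
The value of $k'$ comes from Lemma \ref{lem:entries}, since $w_{-1}$ crosses $s$. The same lemma gives $-O(t)\leq k\leq t^{-1}+O(1)$, and (T3) gives $k'\nu\geq-O(t)$.

If $E_0\geq0$, then $E_{-1}+kE_0\geq-O(t)$ by \eqref{eq:easy}. If $E_0<0$, then $E_0=O(t)$ and
\[E_{-1}+kE_0\geq t^{-1}L_0-O(t)\geq-O(t).\]
So $[E'_{-1}]_-\lesssim t$. But \eqref{eq:fail} and \eqref{eq:coplanar} give $[E'_{-1}]_-\asymp tN\gtrsim L'_{-1}\gtrsim1$, a contradiction.
\end{proof}

\section{Faithfulness and its consequences}

\subsection{Proof of Theorem \ref{th:main}}

For $g\in B^+$ the matrix $\rho(g)$ is polynomial in $q$. Let $\bar\rho(g)$ be its value at $q=0$, so that $\bar\rho(\sigma_u)=\Pi_u$.

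\begin{lemma}\label{lem:rankone}
For every atom $w$, we have $\bar\rho(\delta_{\partial w})z=t^{-2}\ell_w(z)\,x_{w[-1]}$.
\end{lemma}

\begin{proof}
Let $\partial w=(p_i)$. Since $w\in\partial(p_0[1])$, we have $\ell_w\circ\Pi_{p_0}=\ell_w$. In the plane $\partial p_0$, the atom $p_1$ is followed by $w[-1]$, and $\ell_w$ is $t$ times the form $L$ that vanishes at $p_1$. Now apply Lemma \ref{lem:Pi}(1) to $\Pi_{p_1}$ on $J_{p_0}$.
\end{proof}

\begin{proposition}\label{prop:nonzero}
If $g\in B^+$ is not divisible by $\delta$, then $\bar\rho(g)\neq0$.
\end{proposition}

\begin{proof}
We may assume $g\neq1$. Let $g=g_k\cdots g_1$ be the right greedy normal form of $g$; see \cite{DDGKM}. The $g_i$ are simple elements other than $1$ and $\delta$, and $\sigma_vg_i$ is not simple for any atom $v$ such that $\sigma_v$ right-divides $g_{i+1}$.

We claim that the image of $\bar\rho(g_i\cdots g_1)$ contains a tame vector of $J_s$ if $g_i=\sigma_s$, and contains $x_{w[-1]}$ if $g_i=\delta_{\partial w}$. This is clear for $i=1$. There are four cases in the inductive step.

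\emph{$g_i=\sigma_s$ and $g_{i+1}=\sigma_u$.} Then $u\notin\partial s$. If $u=s$, the tame vector is fixed by $\Pi_u$. Otherwise Proposition \ref{prop:tame} applies.

\emph{$g_i=\sigma_s$ and $g_{i+1}=\delta_{\partial w}$.} Then $\partial w\cap\partial s=\emptyset$, so $w$ crosses $s$. Lemmas \ref{lem:positive} and \ref{lem:rankone} apply.

\emph{$g_i=\delta_{\partial(r[1])}$ and $g_{i+1}=\sigma_u$.} Then $u\neq r$. If $r\in\partial u$, then $\Pi_ux_r=x_r$ is tame. Otherwise, $r$ lies in at least three planes, and at most one of them contains $u$. Choose $\partial s\ni r$ with $u\notin\partial s$. Then $s\neq u$, and Proposition \ref{prop:tame} applies to $x_r\in J_s$.

\emph{$g_i=\delta_{\partial(r[1])}$ and $g_{i+1}=\delta_{\partial w}$.} Then $r\notin\partial w$, so $\ell_w(x_r)\neq0$ and Lemma \ref{lem:rankone} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The representation is that of Proposition \ref{prop:rep}. All braided reflections are conjugate in $B$, so (1) was observed after Definition \ref{def:T}.

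Write $g=\delta^kh$ with $k=\inf(g)$, so that $h\in B^+$ is not divisible by $\delta$. Then $\rho(g)=(q^2t)^kS^k\rho(h)$, and (2) follows from Proposition \ref{prop:nonzero}.

If $\rho(g)=1$, then $k=0$ by (2), so $g$ is a product of $d\geq0$ generators. Taking determinants gives $(q^6t^3)^d=1$. Hence $d=0$ and $g=1$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:main}}

Sending $q,t$ to algebraically independent real numbers embeds $B$ in $\GL_9(\mathbb R)$. By Mal'cev's theorems, a finitely generated linear group is residually finite and Hopfian. The two propositions below give the other assertions, since residually torsion-free nilpotent groups are bi-orderable.

\begin{proposition}
The group $P$ is residually torsion-free nilpotent.
\end{proposition}

\begin{proof}
We first check that the construction specializes at $t=1$. The $h_s$ are regular there by Lemma \ref{lem:theta}(4). At $t=1$ we have $\sum_k\ell_{b_k}=7G$, so $f_s\in\{1/7,2/7\}$, and $\kappa_u$ is regular by Lemma \ref{lem:kappa}.

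At $t=1$ the $L_j$ still span the dual of $F_{\partial u}$, so $F$ is the direct sum of $C$, $F_{\partial u}$ and the line through $x_u$. The nonzero form $\Lambda(u,\cdot)$ vanishes on the last two summands. Hence $\kappa_u$, and with it $m_u(n_u)$, is nonzero at $t=1$. So $\Pi_u$ and the decomposition \eqref{eq:decomp} specialize. Thus $\rho(B)\subset\GL_9(A)$, where $A$ is the local ring of $\Q[q,t]$ at $(1,1)$.

We claim that $T_u^2=1$ at $q=t=1$. For $z\in N_u$, Definition \ref{def:T} becomes
\[T_uz=-z+\big(\ell_u+\ell_{u[1]}\big)(z)\,x_u ,\]
which is an involution of $N_u$. For $z\in J_{u[1]}$ we have $\ell_{u[1]}(\Pi_uz)=\ell_u(z)$. This follows from \eqref{eq:through} and Lemma \ref{lem:Pi}(1) when $z=x_w$, and both sides are $1$ when $z=n_{u[1]}$. Also $\ell_{u[1]}(z)=\ell_u(\Pi_uz)=0$. So $T_u$ negates $\Pi_uz-z\in N_u$, and $T_u^2z=z$.

The group $P$ is normally generated by the squares of the braided reflections \cite[Proposition 2.18]{BMR}. It therefore embeds in $\Gamma_1$, where $\Gamma_k$ is the kernel of $\GL_9(A)\to\GL_9(A/\mathfrak m^k)$ and $\mathfrak m$ is the maximal ideal. The $\Gamma_k$ form a central series of $\Gamma_1$ with trivial intersection, and each $\Gamma_k/\Gamma_{k+1}$ is a $\Q$-vector space.
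\end{proof}

\begin{proposition}
The group $\rho(B)$ is Zariski-dense in $\GL_9$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:rankone}, the algebra generated by the $\Pi_u$ contains the rank one operators $x_{w[-1]}\otimes\ell_w$. Each row and each column of $\Theta$ has at most four zeros among its $14$ entries. So products of three such operators give every $x_r\otimes\ell_w$.

The vectors $x_r$ and $\Pi_ux_r$ span $M$, since $\nu'(x_r)\neq0$ when $r$ crosses $u$. The forms $\ell_w$ and $\ell_w\circ\Pi_u$ span its dual, since $\ell_w(\Pi_ue)\neq0$ when $w$ crosses $u$. So the $\Pi_u$ generate $\operatorname{End}(M)$, and $\rho$ is absolutely irreducible.

Let $\mathfrak g$ be the Lie algebra of the Zariski closure of $\rho(B)$. The operator $T_u$ is semisimple, and $q$ and $q^2t^3$ are multiplicatively independent. So $\mathfrak g$ contains the projector of rank one onto the $q^2t^3$-eigenline.

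No ratio of distinct eigenvalues of $T_u$ is a root of unity, so $T_u$ preserves every isotypic component of $\mathfrak g$. There is therefore only one such component. Its multiplicity is one, because $\mathfrak g$ contains an element of rank one. Thus $\mathfrak g$ is irreducible, it contains the scalars, and its semisimple part contains $\operatorname{diag}(8,-1,\dots,-1)$. By a theorem of Kostant \cite[Theorem 1.1]{Ka}, an irreducible semisimple Lie algebra containing such an element is $\mathfrak{sl}_9$. Hence $\mathfrak g=\mathfrak{gl}_9$.
\end{proof}

\begin{remark}
Lemmas \ref{lem:positive} and \ref{lem:entries} use the fact that edge functions take only the values $0$ and $1$, which holds because a plane has at most four atoms. The group $G_{27}$ has planes with five atoms, so the argument does not apply to it as it stands.
\end{remark}

\end{document}
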